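\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\N{\mathbf N}\def\Z{\mathbf Z}\def\Q{\mathbf Q}\def\C{\mathbf C}\def\A{\mathbf A}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cH{\mathcal H}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cW{\mathcal W}
\def\fa{\mathfrak a}\def\de{\partial}
\def\LV{{}^L V}\def\ta{\widetilde\alpha}\def\bR{\mathbf R}
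\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\def\Ext{\mathcal Ext}

\begin{document}

\title[Generalized $V$-filtrations and log resolutions]{A birational description of generalized $V$-filtrations and of minimal exponents in any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute Sabbah's generalized $V$-filtrations for an arbitrary tuple of regular functions, together with their Hodge filtrations, by an explicit complex of logarithmic forms on a log resolution.

As an application, we obtain a birational formula for the minimal exponent of a normal local complete intersection of any codimension. We also prove a local vanishing theorem for twisted logarithmic forms, valid for every ideal in a range given by its log canonical threshold, and deduce an Akizuki--Nakano theorem for big line bundles.
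\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth irreducible complex variety of dimension $n$, and let $Z\subset X$ be a local complete intersection of pure codimension $r\geq 1$. The \emph{minimal exponent} $\ta(Z)$, defined in \cite{CDMO}, refines the log canonical threshold: one has $\lct(X,Z)=\min\{\ta(Z),r\}$. By \cite{MP22,CDMO,CDM24}, it also detects higher singularities:
\[ \ta(Z)\geq r+k\iff Z\text{ is $k$-Du Bois},\qquad \ta(Z)>r+k\iff Z\text{ is $k$-rational}.\]

The log canonical threshold can be read off from a log resolution, whereas $\ta(Z)$ is defined by a $V$-filtration. For hypersurfaces, Chen and Musta\c t\u a \cite{CM} described the minimal exponent by higher direct images of logarithmic forms. In higher codimension, resolutions are known to give lower bounds for $\ta(Z)$ \cite{CDM25,Lee}. They also compute the lowest Hodge piece of the $V$-filtration \cite{BMS} and the Hodge filtration on local cohomology \cite{MP22}. In this paper we use a resolution to compute every Hodge piece of the $V$-filtration in positive index, and then the minimal exponent. We do this for all of Sabbah's generalized $V$-filtrations \cite{Sab}, whose Hodge theory was developed by Chen, Dirks and Olano \cite{CDO}.

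Let $f_1,\dots,f_r\in\cO_X(X)$ be functions, not all zero, with zero scheme $Z$. They need not form a regular sequence. The direct image of $\cO_X$ by their graph embedding, with its Hodge filtration, is
\[ \cB_f=\bigoplus_{\beta\in\N^r}\cO_X\de_t^\beta\delta_f,\qquad F_p\cB_f=\bigoplus_{|\beta|\leq p}\cO_X\de_t^\beta\delta_f.\]
(Our $F_p\cB_f$ is denoted $F_{p+r}\cB_f$ in \cite{CDO}.) A \emph{non-degenerate slope} is a linear form $L=\sum a_is_i$ with all $a_i\in\Z_{>0}$. It determines a filtration $(\LV^\lambda\cB_f)_{\lambda\in\Q}$, which is the usual $V$-filtration when all $a_i=1$. We write $|L|=\sum a_i$, and $a_I=\sum_{i\in I}a_i$ for $I\subseteq\{1,\dots,r\}$.

Let $m_0$ be a common multiple of the $a_i$. An \emph{$L$-resolution} is a projective log resolution $\pi\colon Y\to X$ of the ideal $(f_1^{m_0/a_1},\dots,f_r^{m_0/a_r})$ which is an isomorphism over $X\setminus Z$. We write
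\[ (f_1^{m_0/a_1},\dots,f_r^{m_0/a_r})\cdot\cO_Y=\cO_Y(-m_0D),\qquad E=\pi^{-1}(Z)_{\rm red},\qquad g_i=f_i\circ\pi .\]
Thus $D$ is an effective $\Q$-divisor whose support is the simple normal crossing divisor $E$. For $\lambda\in\Q$, the sheaf
\[ \cR^\lambda=\bigoplus_{\beta\in\N^r}\cO_Y\big(-\lceil(\lambda+L(\beta))D\rceil\big)\,\de_t^\beta\delta_g \]
carries the logarithmic connection $d-\sum dg_i\,\de_{t_i}$. Let $\cR_j^\lambda$ be its part with $|\beta|=j$. The logarithmic de Rham complex
\[ K^\lambda=\Omega_Y^{n+\bullet}(\log E)\otimes\cR^\lambda\otimes\pi^*\cD_X \]
is a complex of right $\pi^{-1}\cD_X$-modules in degrees $-n,\dots,0$. We let $F_pK^\lambda$ be the subcomplex whose term in degree $-i$ is $\bigoplus_j\Omega_Y^{n-i}(\log E)\otimes\cR_j^\lambda\otimes\pi^*F_{p-i-j}\cD_X$.

On $X$ we have the Koszul-like complex
\[ \Big[\LV^{\lambda+|L|}\cB_f\xrightarrow{\de_{t_i}}\cdots\xrightarrow{\de_{t_i}}\bigoplus_{i=1}^r\LV^{\lambda+a_i}\cB_f\xrightarrow{\de_{t_i}}\LV^\lambda\cB_f\Big],\]
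whose graded pieces with respect to $\lambda$ are the complexes $C_L^\lambda(\cB_f)$ of \cite{CDO}. Let $\cC_p^\lambda$ be the $p$-th Hodge graded piece of its de Rham complex. This is a complex of coherent $\cO_X$-modules in degrees $-p,\dots,0$, with terms
\begin{equation}\label{eq-terms}
(\cC_p^\lambda)^{-d}=\bigoplus_{i+|I|=d}\Omega_X^{n-i}\otimes\Gr^F_{p-d}\LV^{\lambda+a_I}\cB_f .
\end{equation}

\begin{introthm}\label{thm-A}
Let $L$ be a non-degenerate slope, $\pi$ an $L$-resolution, $\lambda\in\Q_{>0}$ and $p\in\Z_{\geq 0}$.
\begin{enumerate}
\item We have $R^q\pi_*F_pK^\lambda=0$ for $q\neq0$, and
\[ R^0\pi_*F_pK^\lambda\cong\omega_X\otimes F_p\LV^\lambda\cB_f .\]
These isomorphisms are compatible with varying $p$ and $\lambda$, and with the actions of $\cD_X$ and $\de_{t_1},\dots,\de_{t_r}$.
\item In the derived category of $\cO_X$-modules, we have
\[ \cC_p^\lambda\cong\bR\pi_*\Omega_Y^{n-p}(\log E)(-\lceil\lambda D\rceil)[p].\]
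\end{enumerate}
\end{introthm}

For $p=0$ and the usual slope, this is the comparison with multiplier ideals in \cite[Thm.~1]{BMS}. The filtration $\LV$ depends on the choice of $f_1,\dots,f_r$, but by (2) the complexes $\cC^\lambda_p$ depend only on the divisor $D$.

Our main application is the following formula. Here and below, a \emph{log resolution} of an ideal $\fa$ is projective and is an isomorphism over $X\setminus V(\fa)$. We write $\fa\cdot\cO_Y=\cO_Y(-D)$ and $E=D_{\rm red}$.

\begin{introthm}\label{thm-B}
Let $Z\subset X$ be a local complete intersection of pure codimension $r$, and let $\pi$ be a log resolution of its ideal. Let $p$ range over $\Z_{\geq0}$ and $\lambda$ over $\Q_{\geq0}$.
\begin{enumerate}
\item If $p+\lambda<\ta(Z)$, then
\[ R^q\pi_*\Omega_Y^p(\log E)(\lfloor\lambda D\rfloor)=0\quad\text{for all }q\neq0,r-1.\]
\item If $Z$ is normal, then, with the convention $\min\emptyset=\infty$,
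\[ \ta(Z)=\min\big\{p+\lambda\ \big|\ R^q\pi_*\Omega_Y^p(\log E)(\lfloor\lambda D\rfloor)\neq0\text{ for some }q\geq r\big\}.\]
\end{enumerate}
\end{introthm}

For the blow-up of a smooth center of codimension $r$, only the degrees $0$ and $r-1$ occur. So the minimal exponent is the first value of $p+\lambda$ at which the resolution departs from that pattern. If $Z$ is not normal, then it does not have rational singularities, and $\ta(Z)=\lct(X,Z)$. Thus Theorem~\ref{thm-B} completes a birational description of $\ta(Z)$ for all local complete intersections. Proposition~\ref{prop-Ext} identifies the first non-zero direct images, and Corollary~\ref{cor-DB} characterizes $k$-Du Bois singularities using any slope.

For arbitrary ideals, we obtain the following vanishing theorem.

\begin{introthm}\label{thm-C}
Let $\fa\subseteq\cO_X$ be a non-zero ideal with log resolution $\pi$. If $p\in\Z_{\geq0}$ and $\lambda\in\Q_{\geq0}$ satisfy $p+\lambda<\lct(\fa)$, then the natural morphism
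\[ \Omega_X^p\to\bR\pi_*\Omega_Y^p(\log E)(\lfloor\lambda D\rfloor)\]
is an isomorphism.
\end{introthm}

The range cannot be enlarged in general, by Example~\ref{eg-sharp}. Its global form is as follows.

\begin{introcor}\label{cor-D}
Suppose that $X$ is projective. Let $\fa\neq0$ be an ideal, let $\lambda\in\Q_{\geq0}$, and let $A,M$ be divisors such that $\fa\otimes\cO_X(A)$ is globally generated and $M-\lambda A$ is ample. Then
\[ H^q\big(X,\Omega_X^p(-M)\big)=0\quad\text{whenever}\quad p+q<n\ \text{ and }\ p+\lambda<\lct(\fa).\]
\end{introcor}

For $\fa=\cO_X$ this is the Akizuki--Nakano theorem. For $p=0$ it is Nadel vanishing with trivial multiplier ideal.

\begin{rmk}
For $r=1$, Theorem~\ref{thm-B} is essentially \cite[Thm.~1.1, Cor.~1.3]{CM}, and Theorem~\ref{thm-A} is a variant of the filtered resolution of nearby cycles constructed there. We follow the strategy of that paper: resolve on $Y$, push forward using Saito's strictness theorem, and dualize.

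The difficulty for $r>1$ is that principalizing the ideal does not make the $g_i$ monomial. On $E$ they define a map to a weighted projective space, whose singularities are not controlled. The lattice $\cR^\lambda$ lets us work without a normal form for this map. Its shape is suggested by Yu's filtration on twisted de Rham complexes; see \cite{ESY}. Related results on the Hodge filtration of multivariate $V$-filtrations are proved in \cite{DY}.
\end{rmk}

\begin{rmk}
Like that of \cite{CM}, our description is cohomological. We do not obtain a formula for $\ta(Z)$ in terms of the discrepancies and multiplicities of the resolution alone.
\end{rmk}

\textit{Outline.} Section~\ref{sect-prelim} collects the facts we need on $V$-filtrations and minimal exponents. In Section~\ref{sect-res} we compute the filtration on $Y$, construct its filtered resolution, and prove Theorem~\ref{thm-A}. Section~\ref{sect-sing} contains the proofs of Theorem~\ref{thm-C}, Corollary~\ref{cor-D} and Theorem~\ref{thm-B}.

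\section{Preliminaries}\label{sect-prelim}

We use left $\cD$-modules, and view quasi-coherent sheaves on $T=X\times\A^r_t$ as sheaves on $X$. For mixed Hodge modules, see \cite{Sai88,Sai90}. The symbol $\epsilon$ denotes a sufficiently small positive rational number.

\subsection{Generalized $V$-filtrations}
Put $s_i=-\de_{t_i}t_i$. Let $\LV^0\cD_T$ be the ring spanned over $\cD_X$ by the $t^\beta\de_t^\gamma$ with $L(\beta)\geq L(\gamma)$. Let $\cM$ underlie a mixed Hodge module $M$ on $T$. By \cite[Sect.~3]{CDO}, $\LV^\bullet\cM$ is the unique exhaustive, decreasing, discrete and left-continuous $\Q$-indexed filtration $U^\bullet$ such that:
\begin{enumerate}
\item[(V1)] each $U^\lambda$ is a coherent $\LV^0\cD_T$-module;
\item[(V2)] $t_iU^\lambda\subseteq U^{\lambda+a_i}$ and $\de_{t_i}U^\lambda\subseteq U^{\lambda-a_i}$;
\item[(V3)] $U^\lambda=\sum_it_iU^{\lambda-a_i}$ for $\lambda\gg0$;
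\item[(V4)] $L(s)+\lambda$ is nilpotent on $U^\lambda/U^{>\lambda}$, where $U^{>\lambda}=U^{\lambda+\epsilon}$.
\end{enumerate}
The functor $\LV^\lambda$ is exact. If $\cM$ is supported on $X\times\{0\}$, then $\LV^\lambda\cM=0$ for $\lambda>0$. The filtered acyclicity in \cite[Thm.~A]{CDO}, proved for the usual slope in \cite{CD}, gives
\begin{equation}\label{eq-Skoda}
F_p\LV^\lambda\cM=\sum_{i=1}^rt_i\,F_p\LV^{\lambda-a_i}\cM\qquad\text{for }\lambda>|L|.
\end{equation}

For $\pi\colon Y\to X$ projective and birational, with $Y$ smooth, let $\pi_+$ be the direct image of filtered $\cD_Y$-modules. Thus
\[ \omega_X\otimes\pi_+\cM=\bR\pi_*\big((\omega_Y\otimes\cM)\otimes^{\mathbf L}_{\cD_Y}\pi^*\cD_X\big)\]
in the filtered derived category. Applied to a module on $Y\times\A^r$, it computes the direct image by $\pi\times{\rm id}$.

\begin{lem}\label{lem-strict}
Let $(\cM,F)$ underlie a mixed Hodge module $M$ on $Y\times\A^r_t$. For all $j,p,\lambda$, the map
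\[ \cH^jF_p\pi_+(\LV^\lambda\cM)\to\cH^j\pi_+\cM\]
is injective, with image $F_p\LV^\lambda\cH^j\pi_+\cM$.
\end{lem}

\begin{proof}
Embed $Y\times\A^r_t\times\mathbf G_m$ in $Y\times\A^r_z\times\A^1_u$ by $z_i=t_i/u^{a_i}$. Let $\widetilde M$ be the $*$-extension of $M\boxtimes\Q^H_{\mathbf G_m}[1]$. Its underlying module is $\widetilde\cM=\bigoplus_{k\in\Z}\cM u^k$. By \cite[Sect.~3.1]{CDO}, its $V$-filtration along $u$ satisfies
\[ F_pV^\mu\widetilde\cM=\bigoplus_{k\in\Z}F_p\LV^{\mu+|L|-k-1}\cM\,u^k\qquad\text{for }\mu\geq0 .\]
This is a decomposition of filtered $\cD_Y$-modules. The functor $M\mapsto\widetilde M$ is exact and commutes with direct image by $\pi$.

By Saito's theorem on direct images and hypersurface $V$-filtrations (\cite[Prop.~3.3.17]{Sai88}, \cite[Thm.~2.14]{Sai90}), the map $\cH^jF_p\pi_+V^\mu\widetilde\cM\to\cH^j\pi_+\widetilde\cM$ is injective with image $F_pV^\mu\cH^j\pi_+\widetilde\cM$. Now choose $\mu>0$ and $k$ with $\mu+|L|-k-1=\lambda$, and take coefficients of $u^k$.
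\end{proof}

\subsection{The minimal exponent}
For $h\in\cO_X$ and a vector field $\xi$ on $X$, the action on $\cB_f$ is given by
\begin{align*}
\xi(h\de_t^\beta\delta_f)&=\xi(h)\de_t^\beta\delta_f-\sum_i\xi(f_i)h\de_t^{\beta+e_i}\delta_f,\\
t_i(h\de_t^\beta\delta_f)&=f_ih\de_t^\beta\delta_f-\beta_ih\de_t^{\beta-e_i}\delta_f .
\end{align*}
We identify $\Gr^F\cB_f$ with $\cO_X[\tau]=\cO_X[\tau_1,\dots,\tau_r]$. On it, $\de_{t_i}$ acts as $\tau_i$ and $t_i$ acts as $f_i$.

In this subsection, $Z\neq\emptyset$ is a complete intersection of codimension $r$ defined by $f$, and $V$ is the usual $V$-filtration. We recall the definition from \cite{CDMO}. If $\delta_f\notin V^r\cB_f$, then $\ta(Z)$ is the largest $\gamma$ with $\delta_f\in V^\gamma\cB_f$. Otherwise it is the supremum of the numbers $p+\mu$, where $p\in\Z_{\geq0}$, $\mu\in(r-1,r]$ and $F_p\cB_f\subseteq V^\mu\cB_f$. It is infinite exactly when $Z$ is smooth. For a local complete intersection, one takes the minimum over an open cover.

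\begin{lem}\label{lem-minexp}
For $p\geq0$ and $0\leq\lambda<r$, we have $F_p\cB_f\subseteq V^{>\lambda}\cB_f$ if and only if $p+\lambda<\ta(Z)$.
\end{lem}

\begin{proof}
For $0<\mu\leq r$, let $P(p,\mu)$ be the statement $F_p\cB_f\subseteq V^\mu\cB_f$. Let $p\geq1$. If $\mu+1\leq r$, then $P(p-1,\mu+1)$ implies $P(p,\mu)$, by (V2).

Conversely, assume $P(p,\mu)$, and let $v\in F_{p-1}\cB_f$. Then $\sum t_i\de_{t_i}v\in V^{\mu+1}\cB_f$. By (V4), the operator $\sum t_i\de_{t_i}$ is invertible on $\Gr_V^\nu\cB_f$ for $\nu\neq r$. Hence $P(p-1,\min\{\mu+1,r\})$ holds.

It follows that $P(p,\mu)$ depends only on $p+\mu$, and remains true when $p+\mu$ decreases. By the definition, it holds exactly when $p+\mu\leq\ta(Z)$. Now take $\mu=\lambda+\epsilon$.
\end{proof}

For any non-degenerate slope, \cite[Cor.~C]{CDO} says that
\begin{equation}\label{eq-DB}
Z\text{ is $k$-Du Bois}\iff F_k\cB_f\subseteq\LV^{|L|}\cB_f .
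\end{equation}
In particular, $\cB_f=\LV^{|L|}\cB_f$ away from the singular locus $Z_{\rm sing}$. We also need the following known bound.

\begin{lem}\label{lem-codim}
If $Z$ is singular, then $\codim_XZ_{\rm sing}\geq2\ta(Z)-r+1$.
\end{lem}

\begin{proof}
By \cite[Thm.~1.1]{CDMO}, $\ta(Z)$ is the minimal exponent of the hypersurface $\sum z_if_i=0$ in $X\times(\A^r\setminus\{0\})$. The singular locus of this hypersurface maps onto $Z_{\rm sing}$ with positive-dimensional fibers. So it has codimension at most $\codim_XZ_{\rm sing}+r-1$ in the ambient space. The minimal exponent of a hypersurface is at most half of this codimension, by \cite[Prop.~7.4]{MP20}.
\end{proof}

\section{Generalized $V$-filtrations on a log resolution}\label{sect-res}

Throughout this section, $f$ is arbitrary and $\pi$ is an $L$-resolution. Near a given point of $Y$ we choose algebraic coordinates $y_1,\dots,y_n$ such that
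\[ E=\{y_1\cdots y_e=0\},\qquad D=\sum_{j\leq e}N_j\{y_j=0\},\qquad N_j\in\Q_{>0}.\]
We have $\ord_{y_j}(g_i)\geq a_iN_j$ for all $i$ and all $j\leq e$. After shrinking and renumbering, we may also assume that
\begin{equation}\label{eq-g1}
{\rm div}(g_1)=a_1D .
\end{equation}

\subsection{The filtration on $Y$}
Let $\cS^\lambda=\cR^\lambda(E)\subseteq\cB_g(*E)$. It consists of the sums $\sum h_\beta\de_t^\beta\delta_g$ with
\begin{equation}\label{eq-order}
\ord_{y_j}(y_jh_\beta)\geq(\lambda+L(\beta))N_j\qquad\text{for all $\beta$ and all }j\leq e .
\end{equation}
For $\lambda>0$ it is contained in $\cB_g$.

\begin{prop}\label{prop-VY}
For $\lambda>0$, we have $\LV^\lambda\cB_g=\cD_Y\cdot\cS^\lambda$.
\end{prop}

\begin{proof}
The quotient $\cB_g(*E)/\cB_g$ is supported on $Y\times\{0\}$, so $\LV^\lambda\cB_g=\LV^\lambda\cB_g(*E)$ for $\lambda>0$. It therefore suffices to show that $U^\lambda=\cD_Y\cdot\cS^\lambda$, for $\lambda\in\Q$, is the $\LV$-filtration of $\cB_g(*E)$. This filtration is exhaustive, discrete and left-continuous.

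By \eqref{eq-order} we have $t_i\cS^\lambda\subseteq\cS^{\lambda+a_i}$ and $\de_{t_i}\cS^\lambda\subseteq\cS^{\lambda-a_i}$. These operators commute with $\cD_Y$, so (V2) holds.

Filter $\cS^\lambda$ by degree in $\de_t$. On graded pieces, $t_1\colon\cS^{\lambda-a_1}\to\cS^\lambda$ is multiplication by $g_1$, which is bijective by \eqref{eq-g1}. This gives (V3).

The operator $t_1^{a_i}\de_{t_i}^{a_1}$ lies in $\LV^0\cD_{Y\times\A^r}$. Its leading term $g_1^{a_i}\tau_i^{a_1}$ maps the summand of $\cS^\lambda$ with index $\beta$ onto the summand with index $\beta+a_1e_i$. So $U^\lambda$ is generated by the finitely many summands with all $\beta_i<a_1$. This gives (V1).

It remains to prove (V4). Fix $\lambda$ and put $\Theta=L(s)+\lambda$. For $J\subseteq\{1,\dots,e\}$, let $\cS_J\subseteq\cS^\lambda$ be defined by making the inequalities \eqref{eq-order} strict for $j\in J$. Then $\cS_{\{1,\dots,e\}}=\cS^{\lambda+\epsilon}$. For $v=h\de_t^\beta\delta_g$, we have
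\[ \Theta v=(\lambda+L(\beta))v-\sum_ia_ig_i\de_{t_i}v,\]
and hence, for $j\leq e$,
\[ (\de_{y_j}y_j-N_j\Theta)v=\big(\de_{y_j}(y_jh)-N_j(\lambda+L(\beta))h\big)\de_t^\beta\delta_g-\sum_i\big(y_j\de_{y_j}g_i-a_iN_jg_i\big)\de_{t_i}v .\]
If a function $h'$ has $\ord_{y_j}(h')\geq c$, then $(y_j\de_{y_j}-c)h'$ has order $>c$ along $y_j=0$, and its orders along the other components of $E$ do not decrease. Applying this to $y_jh$ and to the $g_i$, we get
\[ (\de_{y_j}y_j-N_j\Theta)\,\cS_J\subseteq\cS_{J\cup\{j\}} .\]
We also have $y_j\cS_J\subseteq\cS_{J\cup\{j\}}$. Since $N_j\neq0$, it follows that $\Theta\cS_J\subseteq\cD_Y\cdot\cS_{J\cup\{j\}}$. As $\Theta$ commutes with $\cD_Y$, we conclude that $\Theta^eU^\lambda\subseteq U^{>\lambda}$.
\end{proof}

\subsection{A filtered resolution}
Let $K_Y^\lambda=\Omega_Y^{n+\bullet}(\log E)\otimes\cR^\lambda\otimes\cD_Y$, filtered in the same way as $K^\lambda$. Its differential is
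\[ \eta\otimes P\mapsto\Big(d\eta-\sum_idg_i\wedge\de_{t_i}\eta\Big)\otimes P+\sum_jdy_j\wedge\eta\otimes\de_{y_j}P .\]
Its term in degree $0$ is $\omega_Y\otimes\cS^\lambda\otimes\cD_Y$. For $\lambda>0$, the right action of $\cD_Y$ therefore gives a filtered augmentation $K_Y^\lambda\to\omega_Y\otimes\cB_g$.

\begin{prop}\label{prop-res}
For $\lambda>0$, the augmentation induces a filtered quasi-isomorphism
\[ (K_Y^\lambda,F)\to\omega_Y\otimes(\LV^\lambda\cB_g,F).\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop-VY}, the image of the augmentation is $\omega_Y\otimes\LV^\lambda\cB_g$. The filtrations are exhaustive and bounded below. So it is enough to prove that $\Gr^FK_Y^\lambda$ is exact in negative degrees, and that
\begin{equation}\label{eq-inj}
\cH^0\Gr^FK_Y^\lambda\to\omega_Y\otimes\Gr^F\cB_g\quad\text{is injective.}
\end{equation}
Note that \eqref{eq-inj} makes the augmentation strict, so that the filtration on its image is the one induced from $\cB_g$.

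Let $\xi_j$ be the symbol of $\de_{y_j}$. The differential of $\Gr^FK_Y^\lambda$ is the wedge product with $\sum\xi_jdy_j-\sum\tau_idg_i$. So $\Gr^FK_Y^\lambda$ is the Koszul complex on $\cR^\lambda[\xi_1,\dots,\xi_n]$ of the elements
\[ \psi_j=y_j\xi_j-\sum_i\tau_iy_j\de_{y_j}g_i\quad(j\leq e),\qquad\psi_j=\xi_j-\sum_i\tau_i\de_{y_j}g_i\quad(j>e).\]
Away from $E$, this complex resolves $\cO_Y[\tau]$. Thus we must show that it has no cohomology in negative degrees, and that $y_1\cdots y_e$ is a non-zerodivisor on its $\cH^0$.

Choose $m>0$ such that all $mN_j$ and $m\lambda N_j$ are integers. Let $Y'\to Y$ be the smooth Kummer cover $w_j^m=y_j$, for $j\leq e$, with Galois group $\Gamma$. Put
\[ \rho=\prod_{j\leq e}w_j^{mN_j},\qquad\sigma_i=\rho^{a_i}\tau_i,\qquad g_i=\rho^{a_i}h_i .\]
The $h_i$ are regular on $Y'$, and $h_1$ is invertible by \eqref{eq-g1}. We have
\[ \cR^\lambda[\xi]=\big(\rho^\lambda\,\cO_{Y'}[\sigma,\xi]\big)^\Gamma,\]
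and the $\psi_j$ are $\Gamma$-invariant elements of $\cO_{Y'}[\sigma,\xi]$. Taking invariants is exact. So it suffices to show that $\psi_1,\dots,\psi_n$ define a subscheme $W$ of codimension $n$ in the smooth variety $Y'\times\A^r_\sigma\times\A^n_\xi$, with no irreducible component contained in $\{w_1\cdots w_e=0\}$. Indeed, the Koszul complex then resolves $\cO_W$. Moreover, $W$ is then Cohen--Macaulay, so $w_1\cdots w_e$ is a non-zerodivisor on $\cO_W$.

For $j\leq e$, we compute
\[ \psi_j=w_j^m\xi_j-N_j\ell-\frac{w_j}{m}\sum_i\sigma_i\de_{w_j}h_i,\qquad\text{where }\ell=\sum_ia_ih_i\sigma_i .\]
Consider the stratum of $Y'$ on which $w_j=0$ exactly for $j\in J$. For $j\notin J$, the equation $\psi_j=0$ determines $\xi_j$. If $J=\emptyset$, the part of $W$ over the stratum thus has pure dimension $n+r$.

If $J\neq\emptyset$, the equations with $j\in J$ all reduce to $\ell=0$. This determines $\sigma_1$, because $h_1$ is invertible. The part of $W$ over the stratum then has dimension
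\[ (n-|J|)+(r-1)+|J|=n+r-1 .\]
Every component of $W$ has dimension at least $n+r$, so the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-A}}
We begin with (1). The terms of $K_Y^\lambda$ are locally direct sums of shifted copies of $(\cD_Y,F)$, and $K^\lambda=K_Y^\lambda\otimes_{\cD_Y}\pi^*\cD_X$. By Proposition~\ref{prop-res} and Lemma~\ref{lem-strict}, we obtain
\[ R^q\pi_*F_pK^\lambda\cong\omega_X\otimes F_p\LV^\lambda\cH^q\pi_+\cB_g .\]
By the decomposition theorem \cite{Sai88}, the filtered module $\cH^0\pi_+\cO_Y$ is the direct sum of $\cO_X$ and a Hodge module supported on $Z$. The other $\cH^q\pi_+\cO_Y$ are supported on $Z$. After the graph embedding, modules supported on $Z$ are supported on $X\times\{0\}$. They therefore have $\LV^\lambda=0$, since $\lambda>0$. Only $\cB_f$ contributes, and only in degree $0$. All the maps used are compatible with $p$ and $\lambda$ and commute with $\cD_X$ and the $\de_{t_i}$. This proves (1).

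For (2), fix $\lambda>0$. Let $\cA=\Sym(T_X)[\tau]$, and put
\[ \mathbb G=\bigoplus_{k\in\N}\omega_X\otimes\Gr^F\LV^{\lambda+k}\cB_f,\qquad\mathbb K=\bigoplus_{k\in\N}\Gr^FK^{\lambda+k}.\]
These are bigraded by the Hodge degree and by $k$. We let $\tau_i$ send the summand $k$ to the summand $k-a_i$, and to zero if $k<a_i$. Then $\mathbb G$ is an $\cA$-module, and $\mathbb K$ is a complex of $\pi^*\cA$-modules. By (1), $\bR\pi_*\mathbb K\cong\mathbb G$ in the derived category of bigraded $\cA$-modules. The projection formula gives
\[ \mathbb G\otimes^{\mathbf L}_{\cA}\cO_X\cong\bR\pi_*\big(\mathbb K\otimes^{\mathbf L}_{\pi^*\cA}\cO_Y\big).\]
We compute both sides by the Koszul resolution, in Hodge degree $p$ and for $k=0$. On the left we get $\cC_p^\lambda$.

On the right, the terms of $\mathbb K$ are locally free over $\pi^*\Sym(T_X)$. So the tensor product over this ring just removes that factor, leaving the differential $-\sum\tau_idg_i\wedge$. It remains to take the Koszul complex of $\tau_1,\dots,\tau_r$. For $k=0$, the coefficient of each $\Omega_Y^{n-i}(\log E)$ is then the complex
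\[ \cR^{\lambda+|L|}\to\cdots\to\bigoplus_{j=1}^r\cR^{\lambda+a_j}\to\cR^\lambda .\]
This is the direct sum, over $\gamma\in\N^r$, of $\cO_Y(-\lceil(\lambda+L(\gamma))D\rceil)$ tensored with the part of multidegree $\gamma$ of the Koszul complex of $\C[\tau]$. That part is exact unless $\gamma=0$.

The differential $\sum\tau_idg_i\wedge$ increases $|\gamma|$. So the projection onto $\gamma=0$ is a morphism of complexes, and it is a quasi-isomorphism. In Hodge degree $p$, what remains is $\Omega_Y^{n-p}(\log E)(-\lceil\lambda D\rceil)$, placed in degree $-p$. This proves (2). \qed

\medskip

Taking $\cH^0$ in (2) describes the generators of the Hodge filtration. In particular, it bounds their level independently of $r$ and $L$.

\begin{cor}\label{cor-gen}
For $\lambda>0$, we have
\[ \omega_X\otimes\frac{F_p\LV^\lambda\cB_f}{F_1\cD_X\cdot F_{p-1}\LV^\lambda\cB_f+\sum_i\de_{t_i}F_{p-1}\LV^{\lambda+a_i}\cB_f}\cong R^p\pi_*\Omega_Y^{n-p}(\log E)(-\lceil\lambda D\rceil).\]
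Both sides vanish for $p\geq n$.
\end{cor}

We will use Theorem~\ref{thm-A} in the following dual form. Put $\cC_p^{>\lambda}=\cC_p^{\lambda+\epsilon}$.

\begin{cor}\label{cor-dual}
For $\lambda\geq0$, we have
\[ \bR\pi_*\Omega_Y^p(\log E)(\lfloor\lambda D\rfloor)\cong\bR\cH om_{\cO_X}(\cC_p^{>\lambda},\omega_X)[p].\]
In particular, the left-hand side does not depend on the $L$-resolution.
\end{cor}

\begin{proof}
We have $\lceil(\lambda+\epsilon)D\rceil=\lfloor\lambda D\rfloor+E$, and the pairing of $\Omega_Y^p(\log E)$ with $\Omega_Y^{n-p}(\log E)$ into $\omega_Y(E)$ is perfect. Apply Grothendieck duality to Theorem~\ref{thm-A}(2).
\end{proof}

\section{Singularities of subvarieties}\label{sect-sing}

We write
\[ G_j^\mu=\Gr^F_j\LV^{>\mu}\cB_f\subseteq\cO_X[\tau]_j .\]
By \eqref{eq-terms}, the terms of $\cC_p^{>\lambda}$ are locally direct sums of sheaves $G_j^{\lambda+a_I}$ with $j+|I|\leq p$.

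Let $\cC_p\supseteq\cC_p^{>\lambda}$ be the complex obtained by replacing each of these by all of $\cO_X[\tau]_j$. The exactness of the Koszul complex of $\tau$ gives
\begin{equation}\label{eq-full}
\cC_p\cong\Omega_X^{n-p}[p].
\end{equation}

\subsection{Arbitrary ideals}
Write $D=\sum N_jE_j$ and $K_{Y/X}=\sum k_jE_j$, and put $c_L=\min_j(k_j+1)/N_j$. For the usual slope, $c_L$ is the log canonical threshold of $(f_1,\dots,f_r)$. Theorem~\ref{thm-C} is local on $X$, so it is a special case of the following statement.

\begin{thm}
If $\lambda\geq0$ and $\lambda+p\max_ia_i<c_L$, then $\Omega_X^p\to\bR\pi_*\Omega_Y^p(\log E)(\lfloor\lambda D\rfloor)$ is an isomorphism.
\end{thm}

\begin{proof}
We may assume that $Z\neq\emptyset$. For Hodge degree $0$, the isomorphism in Theorem~\ref{thm-A}(1) is the identity away from $Z$. It therefore says that
\[ F_0\LV^\mu\cB_f=\pi_*\cO_Y(K_{Y/X}+E-\lceil\mu D\rceil)\,\delta_f\qquad\text{for }\mu>0 .\]
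Hence $\delta_f\in\LV^{c_L}\cB_f$, and $\de_t^\beta\delta_f\in\LV^{c_L-L(\beta)}\cB_f$.

If $|\beta|+|I|\leq p$, then $c_L-L(\beta)>\lambda+a_I$. So $\cC_p^{>\lambda}=\cC_p$. By \eqref{eq-full} and Corollary~\ref{cor-dual}, all higher direct images vanish.

The sheaf $\pi_*\Omega_Y^p(\log E)(\lfloor\lambda D\rfloor)$ is torsion-free and contains $\Omega_X^p$. So it suffices to show that the two agree in codimension one. This is clear if $Z$ contains no divisor. If $Z$ contains a prime divisor, its strict transform has a coefficient $N\geq1/\max_ia_i$ in $D$, and $c_L\leq1/N$. The hypothesis then forces $p=0$ and $\lambda N<1$, so the two sheaves agree along that divisor.
\end{proof}

\begin{eg}\label{eg-sharp}
Let $\fa$ be the ideal of a point, with $n\geq2$, and let $\pi$ be its blow-up. Then
\[ \Omega_Y^p(\log E)(\lfloor\lambda E\rfloor)\cong\pi^*\Omega_X^p\big((p+\lfloor\lambda\rfloor)E\big).\]
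For $0\leq p\leq n$, its $R^{n-1}\pi_*$ is non-zero exactly when $p+\lambda\geq n=\lct(\fa)$.
\end{eg}

\begin{proof}[Proof of Corollary~\ref{cor-D}]
Take for $\pi$ a composition of blow-ups with smooth centers lying over $V(\fa)$. Then there is an effective divisor $E'$, supported on $E$, such that $-E'$ is $\pi$-ample. The $\Q$-divisor
\[ H=\pi^*M-\lambda D-\epsilon E'=\big(\pi^*(M-\lambda A)-\epsilon E'\big)+\lambda(\pi^*A-D)\]
is the sum of an ample divisor and a nef one, so it is ample. Its fractional part is supported on $E$, and $\lceil H\rceil=\pi^*M-\lfloor\lambda D\rfloor$.

The logarithmic Akizuki--Nakano theorem for $\Q$-divisors \cite{AMPW} says that, for such $H$,
\[ H^q\big(Y,\Omega_Y^p(\log E)(-\lceil H\rceil)\big)=0\qquad\text{for }p+q<n .\]
By Theorem~\ref{thm-C} and the projection formula, this group is $H^q(X,\Omega_X^p(-M))$.
\end{proof}

\subsection{Complete intersections}
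From now on, $f$ defines a complete intersection $Z$ of codimension $r$. For $\mu\in\Q$, consider the ideal
\[ \fa_\mu=\big(f^\beta\mid\beta\in\N^r,\ L(\beta)+|L|>\mu\big).\]
It equals $\cO_X$ for $\mu<|L|$, and $\sum_if_i\fa_{\mu-a_i}$ for $\mu\geq|L|$.

The map $f\colon X\to\A^r$ is flat along $Z$. So $\cO_X/\fa_\mu$ has a finite filtration with quotients isomorphic to $\cO_Z$. It is thus zero or Cohen--Macaulay of codimension $r$. In particular, $\fa_\mu$ has projective dimension at most $r-1$.

By \eqref{eq-Skoda}, the sheaves $G_j^\mu$ satisfy the same recursion as these ideals:
\begin{equation}\label{eq-rec}
G_j^\mu=\sum_if_iG_j^{\mu-a_i}\qquad\text{for }\mu\geq|L| .
\end{equation}

\begin{prop}\label{prop-Ext}
Suppose that $Z$ is $(p-1)$-Du Bois, which is no condition if $p=0$. Let $0\leq\lambda<|L|$, and put $\cN=F_p\cB_f/F_p\LV^{>\lambda}\cB_f$. Then
\[ R^q\pi_*\Omega_Y^p(\log E)(\lfloor\lambda D\rfloor)\cong\Ext^{p+q+1}_{\cO_X}(\cN,\cO_X)\qquad\text{for all }q\geq r .\]
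If $Z$ is normal, these sheaves all vanish if and only if $\cN=0$.
\end{prop}

\begin{proof}
By \eqref{eq-DB}, we have $F_{p-1}\cB_f\subseteq\LV^{|L|}\cB_f$. Hence $\cN=\cO_X[\tau]_p/G_p^\lambda$. By \eqref{eq-rec}, we also have $G_j^\mu=\fa_\mu\cdot\cO_X[\tau]_j$ for all $j<p$ and all $\mu$.

The term of $\cC_p^{>\lambda}$ in degree $0$ gives an exact sequence of complexes
\[ 0\to\omega_X\otimes G_p^\lambda\to\cC_p^{>\lambda}\to\cC'\to0 .\]
The complex $\cC'$ lies in degrees $\geq-p$ and involves only the $G_j^\mu$ with $j<p$. These have projective dimension at most $r-1$, so $\Ext^m(\cC',\omega_X)=0$ for $m\geq p+r$. For $q\geq r$, we get
\[ \Ext^{p+q}(\cC_p^{>\lambda},\omega_X)\cong\Ext^{p+q}(G_p^\lambda,\cO_X)\cong\Ext^{p+q+1}(\cN,\cO_X).\]
The first claim now follows from Corollary~\ref{cor-dual}.

Suppose that $Z$ is normal and $\cN\neq0$. Let $c$ be the codimension in $X$ of the support of $\cN$, so that $\Ext^c(\cN,\cO_X)\neq0$. We must show that $c\geq p+r+1$. Since $\lambda<|L|$, the sheaf $\cN$ is supported on $Z_{\rm sing}$. Normality gives $c\geq r+2$, which suffices for $p\leq1$. For $p\geq2$, we have $\ta(Z)\geq r+p-1$, and Lemma~\ref{lem-codim} gives
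\[ c\geq r+2p-1\geq p+r+1. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Both statements reduce to an open cover of $X$. So we may assume that $Z$ is defined by $f_1,\dots,f_r$. We use the usual slope.

Suppose that $p+\lambda<\ta(Z)$. By Lemma~\ref{lem-minexp} and \eqref{eq-rec}, we have
\[ G_j^\mu=\fa_\mu\cdot\cO_X[\tau]_j\qquad\text{whenever $\mu\geq0$ and }j+\mu<\ta(Z).\]
This applies to every term of $\cC_p^{>\lambda}$. These terms therefore have projective dimension at most $r-1$, and they lie in degrees $\geq-p$. Corollary~\ref{cor-dual} gives the vanishing in (1) for $q\geq r$.

Next we treat $0<q<r-1$, so we may assume that $r\geq3$. Suppose first that $Z$ is smooth. By Corollary~\ref{cor-dual}, we may take $\pi$ to be the blow-up of $Z$. Locally over $X$, the sheaf $\Omega_Y^p(\log E)(\lfloor\lambda D\rfloor)$ is then a direct sum of line bundles $\cO_Y(mE)$ with $m\geq0$. For these the vanishing is standard.

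For singular $Z$, put $\cT=\cC_p/\cC_p^{>\lambda}$. Its terms are locally direct sums of sheaves $\cO_X/\fa_{\lambda+|I|}$. So they are zero or Cohen--Macaulay of codimension $r$, and $\cT^{-d}=0$ unless $r-\lambda\leq d\leq p$. By \eqref{eq-full} and Corollary~\ref{cor-dual}, we have an exact triangle
\[ \Omega_X^p\to\bR\pi_*\Omega_Y^p(\log E)(\lfloor\lambda D\rfloor)\to\cW\xrightarrow{+1},\qquad\cW=\bR\cH om(\cT,\omega_X)[p+1].\]
The first map is an isomorphism away from $Z$. Since $Z$ has codimension at least $2$ and the direct image is torsion-free, it is an isomorphism on $\cH^0$.

The object $\cW$ is represented by the complex of Cohen--Macaulay sheaves $\Ext^r(\cT^{-d},\omega_X)$, placed in degrees $r-1-p+d$. It thus lies in degrees $[r-1-l,r-1]$, where
\[ l=\lfloor p+\lambda-r\rfloor<\ta(Z)-r .\]
If $l<0$, then $\cW=0$ and we are done. Otherwise, Lemma~\ref{lem-codim} gives $\codim_ZZ_{\rm sing}>l$.

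By the smooth case, the sheaves $\cH^q\cW$ with $q<r-1$ are supported on $Z_{\rm sing}$. Suppose they are not all zero, and localize at a generic point of the union of their supports. There they have finite length, while the terms of $\cW$ have depth greater than $l$. This contradicts the acyclicity lemma of Peskine and Szpiro \cite[Lem.~20.11]{Eis}. This proves (1).

By (1), the minimum in (2) is at least $\ta(Z)$. For the reverse inequality, we may assume that $\ta(Z)<\infty$. Put
\[ p=\max\{0,\lfloor\ta(Z)\rfloor-r+1\},\qquad\lambda=\ta(Z)-p\in[0,r).\]
If $p\geq1$, then $\ta(Z)\geq r+p-1$, so $Z$ is $(p-1)$-Du Bois. By Lemma~\ref{lem-minexp}, we have $F_p\cB_f\not\subseteq V^{>\lambda}\cB_f$. Proposition~\ref{prop-Ext} now gives a non-zero direct image in some degree $q\geq r$.
\end{proof}

\begin{rmk}
Normality cannot be dropped from Theorem~\ref{thm-B}(2). A singular simple normal crossing divisor has minimal exponent $1$, but one can take $\pi$ to be the identity.
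\end{rmk}

\begin{eg}
Suppose that $Z$ is normal with an isolated singularity. Take $p$ and $\lambda$ as at the end of the proof above. Then $\cN$ has finite length. So among the degrees $q\geq r$, only $q=n-p-1$ gives a non-zero direct image, and it has the same length as $\cN$.
\end{eg}

We end with the criterion for higher Du Bois singularities. It holds for every slope, although the divisor $D$ and the resolution vary with the slope.

\begin{cor}\label{cor-DB}
Let $Z=V(f_1,\dots,f_r)$ be a normal complete intersection of codimension $r$. Let $L$ be a non-degenerate slope and $\pi$ an $L$-resolution. Then $Z$ is $k$-Du Bois if and only if
\[ R^q\pi_*\Omega_Y^p(\log E)(\lfloor\lambda D\rfloor)=0\qquad\text{for all }p\leq k,\ q\geq r\text{ and }0\leq\lambda<|L| .\]
\end{cor}

\begin{proof}
By induction on $k$, we may assume that $Z$ is $(k-1)$-Du Bois and that the vanishing holds for $p<k$. By Proposition~\ref{prop-Ext}, the vanishing for $p=k$ is then equivalent to $F_k\cB_f\subseteq\LV^{>\lambda}\cB_f$ for all $\lambda<|L|$. By left-continuity, this is the condition in \eqref{eq-DB}.
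\end{proof}

\end{document}
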